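\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\wdim}{\operatorname{w.dim}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}

\title[Syzygies of bounded analytic functions]{Hilbert's syzygy theorem for algebras of bounded analytic functions}
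\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be the unit polydisc or the unit ball in $\CC^n$. We determine the weak global dimension of the ring $H^\infty(\Omega)$ of bounded holomorphic functions, and of its subring $A(\Omega)$ of functions continuous up to the boundary. Both dimensions are $2$ when $n=1$, although the disc algebra is not coherent. When $n\geq2$, we construct an explicit ideal with two generators which has no finite flat resolution, and the construction extends to every bounded domain with $C^2$ boundary. We also prove that the Wiener algebra of absolutely convergent Taylor series has infinite weak dimension, already in one variable.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, rings are commutative and unital. Modules and tensor products are purely algebraic, even over a Banach algebra. We write $\fd_RM$ for the shortest length of a flat resolution of an $R$-module $M$. The \emph{weak global dimension} $\wdim R$ is the supremum of these lengths over all $M$. A ring is \emph{coherent} if the module of relations between any finite set of its elements is finitely generated.

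Hilbert's syzygy theorem shows that $\CC[z_1,\dots,z_n]$ has weak dimension $n$, and the same is true of the ring of convergent power series. We are concerned with what remains of this theorem when the functions are required to be bounded.

For a bounded domain $\Omega\subseteq\CC^n$, let $H^\infty(\Omega)$ be the algebra of bounded holomorphic functions, $A(\Omega)$ the subalgebra of those extending continuously to $\overline\Omega$, and $P(\Omega)\subseteq A(\Omega)$ the uniform closure of the polynomials. The classical cases are the polydisc $\DD^n$ and the ball $\BB_n$. Alongside them stands the \emph{Wiener algebra}
\[
 \mathcal W_n=\Bigl\{\sum_{\nu\in\mathbb Z_{\geq0}^n}c_\nu z^\nu:\sum_\nu|c_\nu|<\infty\Bigr\}.
\]

\noindent McVoy and Rubel \cite{McVoyRubel} proved in 1976 that $H^\infty(\DD)$ is coherent, and that the disc algebra $A(\DD)$ is not. Coherence also fails for $H^\infty(\DD^n)$ and $H^\infty(\BB_n)$ when $n\geq3$, by work of Amar \cite{Amar}, and for $\mathcal W_1$, by work of Mortini and von Renteln \cite{MortiniRenteln}. Mortini and Sasane \cite{MortiniSasane} deduce from the one-variable results that it fails for $A(\DD^n)$, $A(\BB_n)$ and $\mathcal W_n$ for every $n$.

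These results rule out a syzygy theorem with finitely generated free modules, but they do not decide whether the weak dimension is finite. Quadrat \cite{Quadrat} showed that $\wdim H^\infty(\DD)=2$, in his homological study of the factorization of transfer matrices. For the other rings on this list, as far as we know, the weak dimension has not been shown to be either finite or infinite. Our main theorem determines it in every case.

\begin{letterthm}\label{main}
Let $n\geq1$, let $\Omega$ be $\DD^n$ or $\BB_n$, and let $R$ be one of $H^\infty(\Omega)$, $A(\Omega)$ and $\mathcal W_n$. The following conditions are equivalent:
\begin{itemize}
\item[i.] $\wdim R$ is finite.
\item[ii.] $\wdim R=2$.
\item[iii.] $R=H^\infty(\DD)$ or $R=A(\DD)$.
\end{itemize}
Moreover, let $n\geq2$, and let $\Omega\subseteq\CC^n$ be the polydisc or any bounded domain with $C^2$ boundary. Then there are $f,g\in P(\Omega)$ such that
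\[
 \fd_R\bigl(R/(f,g)\bigr)=\infty
\]
for every ring $R$ with $P(\Omega)\subseteq R\subseteq H^\infty(\Omega)$.
\end{letterthm}

\noindent\textbf{Note:} By dimension shifting, the kernel of every matrix over $A(\DD)$ is flat, and so is every intersection of two principal ideals. In two variables, such an intersection can have infinite flat dimension.\\

\noindent Section 2 contains the algebraic criteria that we need. The central one says that $R/(f,g)$ has infinite flat dimension if $f$ divides $g^2$, and $f,g$ are linearly independent in the cotangent space at some prime of $R$. The prime need be neither maximal nor closed.

Section 3 treats the disc algebra. A weighted form of the Beurling--Lax theorem shows that a module of relations becomes free once discontinuities are allowed on a suitable null set $E$ of the circle. The remaining obstruction lives over $C(E)$, where it vanishes by polar decomposition.

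In section 4 we construct a homomorphism from $H^\infty(\DD)$ to a field, which is the limit of evaluations along two different families of points. In section 5 we place these points on an analytic disc in $\Omega$ and differentiate transversally to it. This gives two derivations at a single prime, and a pair of lacunary series shows that they are independent.

Section 6 deals with the Wiener algebra by methods from the theory of spectral synthesis, and completes the proof of Theorem \ref{main}.\\

\noindent Our construction in several variables uses the shape of $\Omega$ near one boundary point, and we have not been able to remove this dependence. We expect that no hypothesis on the boundary is needed.

\begin{conjecture}
If $\Omega$ is a bounded domain in $\CC^n$ and $n\geq2$, then $\wdim H^\infty(\Omega)=\infty$.
\end{conjecture}

\section{Prerequisites}

\noindent We collect here the criteria by which weak dimension will be bounded from below and from above. In this section $R$ is any ring.

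\subsection{Independent elements}

Let $\pp$ be a prime of $R$, and let $\kappa$ be the residue field of $R_\pp$. We call $f_1,\dots,f_m\in\pp$ \emph{independent at $\pp$} if, for $a_1,\dots,a_m\in R$,
\[
 \sum_ja_jf_j\in\pp^2\quad\Longrightarrow\quad a_1,\dots,a_m\in\pp.
\]
Clearing denominators, we see that this means that their classes in $\pp R_\pp/\pp^2R_\pp$ are linearly independent over $\kappa$.

The following lemma adapts Serre's comparison of the Koszul complex with a minimal resolution \cite[Chapter IV, Appendix I]{Serre}. The complex in it is not assumed to be exact.

\begin{lemma}\label{lem:linear}
Let $\cdots\to C_1\to C_0$ be a complex of finite free $R$-modules with $dC_i\subseteq\pp C_{i-1}$, and put $M=H_0(C)$. Suppose that for all $i\geq1$ and $c\in C_i$,
\begin{equation}\label{eq:linear}
 dc\in\pp^2C_{i-1}\quad\Longrightarrow\quad c\in\pp C_i.
\end{equation}
Then $\Tor_i^R(M,\kappa)\neq0$ whenever $C_i\neq0$.
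\end{lemma}

\begin{proof}
Localizing at $\pp$ preserves the hypotheses and does not change these Tor modules. So we may assume that $R$ is local with maximal ideal $\mm=\pp$. Put $\bar R=R/\mm^2$. For any $\bar R$-module $N$, lifting a basis of $N/\mm N$ gives a surjection from a free $\bar R$-module $Q_0$ onto $N$, with kernel in $\mm Q_0$. Hence $M/\mm M$ has a resolution $Q$ by free $\bar R$-modules with $dQ_i\subseteq\mm Q_{i-1}$.

Let $P$ be a free resolution of $M$ over $R$. There are chain maps $C\to P\to Q$ lifting the identity of $M$ and the projection $M\to M/\mm M$. Call the composite $\sigma$. We claim that each $\sigma_i$ is injective modulo $\mm$.

For $i=0$, both $C_0/\mm C_0$ and $Q_0/\mm Q_0$ are identified with $M/\mm M$. Suppose the claim holds for $i-1$. Tensoring over $\kappa$ with $\mm/\mm^2$, we see that $\sigma_{i-1}$ induces an injection
\[
 \mm C_{i-1}/\mm^2C_{i-1}\longrightarrow\mm Q_{i-1}.
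\]
If $\sigma_i(c)\in\mm Q_i$, then $\sigma_{i-1}(dc)=d\sigma_i(c)\in\mm^2Q_{i-1}=0$. Thus $dc\in\mm^2C_{i-1}$, and $c\in\mm C_i$ by \eqref{eq:linear}. This proves the claim.

The complexes $C\otimes\kappa$ and $Q\otimes\kappa$ have zero differentials. Therefore the injection $C_i\otimes\kappa\to Q_i\otimes\kappa$ factors through $H_i(P\otimes\kappa)=\Tor_i^R(M,\kappa)$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $\pp$ be a prime of $R$.
\begin{itemize}
\item[(i)] If $f_1,\dots,f_m$ are independent at $\pp$, then $\wdim R\geq m$.
\item[(ii)] If $f,g$ are independent at $\pp$, and $g^2=fh$ with $h\in\pp$, then $\fd_R\bigl(R/(f,g)\bigr)=\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take the Koszul complex on $f_1,\dots,f_m$. If $c=\sum c_Se_S$, then the coefficient of $e_T$ in $dc$ is $\sum_{j\notin T}\pm c_{T\cup\{j\}}f_j$. So independence gives \eqref{eq:linear}.

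For (ii), take $C_0=R$ and $C_i=R^2$ for $i\geq1$, with
\[
 d_1=\begin{pmatrix}f&g\end{pmatrix},\qquad
 d_i=\begin{pmatrix}g&h\\-f&-g\end{pmatrix}\quad(i\geq2).
\]
This is a complex because $g^2=fh$. Each differential has $\pm(f,g)$ as a row, so \eqref{eq:linear} again follows from independence. In both cases Lemma \ref{lem:linear} applies.
\end{proof}

\subsection{Factorization of matrices}

Let $K\subseteq R^m$ and $K'\subseteq R^{m'}$ be submodules. Write $[K,K']$ for the module of $m\times m'$ matrices with columns in $K$ and rows in $K'$. Write $KK'$ for its submodule generated by the matrices $kl^{\mathsf T}$, with $k\in K$ and $l\in K'$. A \emph{relation module} is a module of the form $\{k\in R^m:\phi^{\mathsf T}k=0\}$, where $0\neq\phi\in R^m$.

\begin{lemma}\label{lem:upper}
If $[K,K']=KK'$ for all relation modules $K$ and $K'$, then $\wdim R\leq2$.
\end{lemma}

\begin{proof}
Let $J\cong R^m/K$ and $J'\cong R^{m'}/K'$ be nonzero finitely generated ideals. We have
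\[
 K\otimes J'=(K\otimes R^{m'})/KK',\qquad
 R^m\otimes J'=(R^m\otimes R^{m'})/(R^m\otimes K').
\]
The kernel of the map from the first module to the second is $[K,K']/KK'$. Hence
\[
 \Tor_3^R(R/J,R/J')\cong\Tor_1^R(J,J')\cong[K,K']/KK'=0.
\]
By direct limits, $\Tor^R_3$ vanishes on all pairs of cyclic modules. By extensions and direct limits once more, it vanishes identically.
\end{proof}

\noindent Over a ring of continuous functions, the required factorization comes from polar decomposition. This device is standard for $C^*$-algebras, whose flatness properties were established by Wodzicki \cite{Wodzicki}.

\begin{lemma}\label{lem:polar}
Let $E$ be a compact space. If $K\subseteq C(E)^m$ and $K'\subseteq C(E)^{m'}$ are closed submodules, then $[K,K']=KK'$.
\end{lemma}

\begin{proof}
For $F\in[K,K']$ and $\varepsilon>0$, put
\[
 P_\varepsilon=F(F^*F+\varepsilon)^{-1/4},\qquad
 Q_\varepsilon=(F^*F+\varepsilon)^{-3/4}F^*F.
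\]
The columns of $P_\varepsilon$ lie in $K$ and the rows of $Q_\varepsilon$ lie in $K'$. As $\varepsilon\to0$, the functions $s(s^2+\varepsilon)^{-1/4}$ and $s^2(s^2+\varepsilon)^{-3/4}$ converge to $s^{1/2}$, uniformly on compact subsets of $[0,\infty)$. The singular value decomposition at each point of $E$ shows that $P_\varepsilon$ and $Q_\varepsilon$ converge uniformly to matrices $P$ and $Q$ with $PQ=F$. Since $K$ and $K'$ are closed, $F\in KK'$.
\end{proof}

\section{Relations over the disc algebra}

\noindent In this section $A=A(\DD)$, $H^\infty=H^\infty(\DD)$, and $H^2$ is the Hardy space of the disc. For a nonempty closed subset $E$ of the unit circle $\TT$ of measure zero, put
\[
 I_E=\{h\in A:h|_E=0\},\qquad
 B_E=\{b\in H^\infty:b\text{ extends continuously to }\overline\DD\setminus E\}.
\]
Then $A\subseteq B_E$ and $I_EB_E\subseteq A$. We use three classical theorems.
\begin{itemize}
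\item (Fatou) Some $p\in A$ equals $1$ on $E$ and has $|p|<1$ on $\overline\DD\setminus E$.
\item (Rudin--Carleson) The restriction map $A\to C(E)$ is surjective.
\item (Cohen--Hewitt) If $I$ is a commutative Banach algebra, not necessarily unital, with a bounded approximate identity, then for any $x_1,\dots,x_s\in I$ there are $h,y_1,\dots,y_s\in I$ with $x_i=hy_i$.
\end{itemize}
See \cite[Chapter 6]{HoffmanBook} for the first two and \cite[Section 2.9]{Dales} for the third. With $p$ as above,
\begin{equation}\label{eq:peak}
 \lim_{j\to\infty}\|p^jk\|_\infty=\sup_E|k|\qquad(k\in A^m).
\end{equation}
In particular, $(1-p^j)$ is a bounded approximate identity of $I_E$.

The next proof is the wandering subspace proof of the Beurling--Lax theorem, carried out with a locally constant weight so that Schwarz reflection applies.

\begin{proposition}\label{prop:free}
Let $m\geq2$ and $0\neq\phi\in A^m$. There are a nonempty closed null set $E\subseteq\TT$ and a matrix $\Theta$ over $B_E$ whose columns form a basis of
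\[
 \{k\in B^m:\phi^{\mathsf T}k=0\},
\]
both for $B=B_E$ and for $B=H^\infty$.
\end{proposition}

\begin{proof}
We may assume that $\phi_m\neq0$. Put $r=m-1$, and let $G$ be the $m\times r$ matrix obtained by placing the row $-(\phi_1,\dots,\phi_r)/\phi_m$ below $\Id_r$. If $k'$ denotes the first $r$ coordinates of $k$, then $\phi^{\mathsf T}k=0$ if and only if $k=Gk'$.

The set $Z=\{1\}\cup\{\zeta\in\TT:\phi_m(\zeta)=0\}$ is closed and null. On $\TT\setminus Z$, the matrix $\Lambda_0=G^*G$ is continuous and $\Lambda_0\geq\Id$. Subdivide the arcs of $\TT\setminus Z$ by a set of points with no accumulation point in $\TT\setminus Z$, so that $\Lambda_0$ varies by at most $1/2$ in norm on each subarc. Let $E$ be the union of $Z$ and these points; it is closed and null. On each arc of $\TT\setminus E$, let $\Lambda$ be the constant matrix given by the value of $\Lambda_0$ at the midpoint. Then
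\begin{equation}\label{eq:weight}
 \tfrac12\Lambda_0\leq\Lambda\leq\tfrac32\Lambda_0.
\end{equation}

Let $\mathcal K=\{k\in(H^2)^m:\phi^{\mathsf T}k=0\}$, a closed subspace of $(H^2)^m$. For $k\in\mathcal K$ we have $|k|^2=(k')^*\Lambda_0k'$ almost everywhere on $\TT$. So by \eqref{eq:weight}, the inner product
\[
 \langle k,l\rangle=\int_\TT(l')^*\Lambda k'\,\frac{d\theta}{2\pi}
\]
defines an equivalent norm on $\mathcal K$. Multiplication by $z$ is an isometry for this norm, and $\bigcap_jz^j\mathcal K=0$. Hence $\mathcal K=\bigoplus_{j\geq0}z^j\mathcal N$, where $\mathcal N=\mathcal K\ominus z\mathcal K$.

For $k,l\in\mathcal N$, the integrable function $(l')^*\Lambda k'$ has the Fourier coefficients of the constant $\langle k,l\rangle$, so it equals that constant almost everywhere. It follows that $s=\dim\mathcal N\leq r$. Let the columns of $\Theta$ be an orthonormal basis of $\mathcal N$, and let $Y$ consist of the first $r$ rows of $\Theta$. Almost everywhere on $\TT$,
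\[
 Y^*\Lambda Y=\Id_s,\qquad \tfrac23\Id_s\leq\Theta^*\Theta\leq2\Id_s.
\]
Thus $\Theta$ has entries in $H^\infty$ and $\mathcal K=\Theta(H^2)^s$. Moreover, $x\in(H^2)^s$ is bounded whenever $\Theta x$ is. This proves the assertion for $B=H^\infty$. Applying it to the columns of $\phi_mG$, we obtain a matrix $T$ over $H^\infty$ with $YT=\phi_m\Id_r$. In particular, $s=r$.

Now fix $\zeta\in\TT\setminus E$. Choose a small disc $U$ containing $\zeta$ and stable under $z\mapsto1/\bar z$, such that $\Lambda$ is constant on $U\cap\TT$ and $|\phi_m|$ is bounded below on $U\cap\overline\DD$. Then $Y^{-1}=T/\phi_m$ is bounded on $U\cap\DD$, so
\[
 z\longmapsto\Lambda^{-1}\bigl(Y(1/\bar z)^{-1}\bigr)^*
\]
is bounded and holomorphic on $U\setminus\overline\DD$. Its boundary values agree almost everywhere with those of $Y$, since $Y^*\Lambda Y=\Id$. By Morera's theorem and bounded convergence, $Y$ extends holomorphically to $U$. By continuity $Y^*\Lambda Y=\Id$ on all of $U\cap\TT$, so $Y$ and $Y^{-1}$ are continuous on $U\cap\overline\DD$.

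Consequently $\Theta=GY$ has entries in $B_E$. If $k\in B_E^m$ and $\phi^{\mathsf T}k=0$, write $k=\Theta x$ with $x\in(H^\infty)^r$. Then $x=Y^{-1}k'$ near each point of $\TT\setminus E$, and hence $x\in B_E^r$.
\end{proof}

\begin{lemma}\label{lem:closed}
If $K\subseteq A^m$ is a closed submodule and $E\subseteq\TT$ is a nonempty closed null set, then $K|_E$ is a closed submodule of $C(E)^m$.
\end{lemma}

\begin{proof}
It is a submodule by the Rudin--Carleson theorem. By \eqref{eq:peak}, each element of $K|_E$ has a lift to $K$ of at most twice its norm. So absolutely convergent series in $K|_E$ lift to absolutely convergent series in $K$, and $K|_E$ is complete.
\end{proof}

\begin{theorem}\label{thm:disc}
$\wdim A(\DD)=\wdim H^\infty(\DD)=2$.
\end{theorem}

\begin{proof}
For $H^\infty$ this is the result of \cite{Quadrat} recalled above. For $A$ we verify the condition of Lemma \ref{lem:upper}. Let $K$ and $K'$ be the relation modules of $\phi\in A^m$ and $\phi'\in A^{m'}$, and let $F\in[K,K']$. If $m=1$ then $F=0$. Otherwise, take $E$ and $\Theta$ from Proposition \ref{prop:free}.

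By Lemmas \ref{lem:polar} and \ref{lem:closed}, $F|_E\in(K|_E)(K'|_E)$. After subtracting an element of $KK'$, we may therefore assume that $F$ has entries in $I_E$, and we may also assume that $F\neq0$. Two applications of the Cohen--Hewitt theorem give
\[
 F=h_1h_2F_1,\qquad h_1,h_2\in I_E,
\]
with $F_1$ a matrix over $A$. As $A$ is a domain, $\phi^{\mathsf T}F_1=0$ and $F_1\phi'=0$. The first equation gives $F_1=\Theta T$ for some matrix $T$ over $B_E$. The second then gives $T\phi'=0$, because the columns of $\Theta$ are linearly independent. Since $I_EB_E\subseteq A$, the columns of $h_1\Theta$ lie in $K$ and the rows of $h_2T$ lie in $K'$. Hence
\[
 F=(h_1\Theta)(h_2T)\in KK',
\]
and $\wdim A\leq2$.

If $\wdim A\leq1$, then every finitely generated ideal is flat, and hence projective since $A$ is a domain. This would make $A$ coherent, contrary to \cite{McVoyRubel}.
\end{proof}

\section{Two families of points with the same limit}

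\noindent We now prepare for the case of several variables. The phenomenon behind this section is that of Hoffman's one-point Gleason parts \cite{HoffmanParts}: a bounded holomorphic function is nearly constant at most scales. We need a quantitative form of it, in order to treat functions which are continuous up to the boundary.

For $k\geq1$, put
\[
 \lambda_k=2^{32k},\qquad r_k=1-\lambda_k^{-1}.
\]
For $N\geq3$, let
\[
 X_N=\{N,\dots,2N-1\}\times[-\lambda_N^{-1},\lambda_N^{-1}],
\]
with its uniform probability measure $\mu_N$. On the disjoint union $X$ of the sets $X_N$, define two maps to $\DD$ by
\[
 \zeta_0(k,\theta)=r_ke^{i\theta},\qquad\zeta_1(k,\theta)=r_{k+1}e^{i\theta}.
\]
Since $\lambda_N^2=\lambda_{2N}$, every $(k,\theta)\in X$ satisfies
\begin{equation}\label{eq:angle}
 \theta^2\leq\lambda_{k+1}^{-1}\leq\lambda_k^{-1}.
\end{equation}

\begin{lemma}\label{lem:square}
For every $\varphi\in H^\infty(\DD)$,
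\[
 \int_{X_N}|\varphi\circ\zeta_1-\varphi\circ\zeta_0|^2\,d\mu_N\leq\frac{36\pi}{N}\|\varphi\|_\infty^2.
\]
\end{lemma}

\begin{proof}
For $H=\sum c_\nu z^\nu\in H^2$, write $H_k(\theta)=H(r_ke^{i\theta})$ and $\Delta_kH=H_{k+1}-H_k$. With norms taken for $d\theta/2\pi$, Parseval's identity gives
\[
 \sum_k\|\Delta_kH\|_2^2=\sum_\nu|c_\nu|^2\sum_k(r_{k+1}^\nu-r_k^\nu)^2\leq\|H\|_2^2,
\]
because the numbers $r_{k+1}^\nu-r_k^\nu$ are nonnegative with sum at most $1$.

The function $S(z)=\lambda_N^{-1/2}(1-r_Nz)^{-1}$ has $\|S\|_2\leq1$. From the identity $S_{k+1}\Delta_k\varphi=\Delta_k(\varphi S)-\varphi_k\Delta_kS$ and the triangle inequality, we obtain
\[
 \sum_k\|S_{k+1}\Delta_k\varphi\|_2^2\leq4\|\varphi\|_\infty^2.
\]
For $(k,\theta)\in X_N$ we have $|1-r_Nr_{k+1}e^{i\theta}|\leq3/\lambda_N$, and so $|S_{k+1}(\theta)|^2\geq\lambda_N/9$. On each of the $N$ intervals forming $X_N$, the measure $\mu_N$ is $\pi\lambda_N/N$ times $d\theta/2\pi$. The estimate follows.
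\end{proof}

\noindent The measurable sets $Y\subseteq X$ with $\mu_N(Y\cap X_N)\to1$ have the finite intersection property. Fix an ultrafilter $\mathcal U$ on $X$ containing all of them. We say that a property holds \emph{along $\mathcal U$} if it holds on some member of $\mathcal U$. Let $L$ be the function on $X$ equal to $\log N$ on $X_N$, and put
\begin{align*}
 \mathcal O&=\{\xi:X\to\CC\ :\ \text{for some }j\geq1,\ |\xi|\leq L^j\text{ along }\mathcal U\},\\
 \mathfrak o&=\{\xi:X\to\CC\ :\ \text{for every }j\geq1,\ |\xi|\leq L^{-j}\text{ along }\mathcal U\}.
\end{align*}
Since $L$ exceeds any given constant along $\mathcal U$, the set $\mathcal O$ is a ring containing all bounded functions, and $\mathfrak o$ is a proper ideal of it. If $\xi\in\mathcal O\setminus\mathfrak o$, then $|\xi|>L^{-j}$ along $\mathcal U$ for some $j$, so $\xi$ is invertible modulo $\mathfrak o$. Thus $\mathbb F=\mathcal O/\mathfrak o$ is a field. This is Robinson's construction of asymptotic numbers \cite{Robinson}.

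\begin{proposition}\label{prop:limit}
For every $\varphi\in H^\infty(\DD)$, the functions $\varphi\circ\zeta_0$ and $\varphi\circ\zeta_1$ have the same class in $\mathbb F$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:square} and Chebyshev's inequality, the subset of $X_N$ on which they differ by more than $L^{-j}$ has measure at most $36\pi\|\varphi\|_\infty^2(\log N)^{2j}/N$. For each fixed $j$, this tends to zero.
\end{proof}

\section{Functions of several variables}

\noindent Let $n\geq2$, and write $z,w$ for the first two coordinates on $\CC^n$. We treat two kinds of domain together.

\emph{Case I} is $\Omega=\DD^n$. In \emph{Case II}, there are open balls $B'\subseteq\Omega\subseteq B''$ with a common boundary point. This holds for every bounded domain with $C^2$ boundary, at a boundary point farthest from the origin. After a translation, a unitary map and a dilation, we may assume that $B'=\BB_n$ and that the common point is $(1,0,\dots,0)$. The two balls are tangent there. So if $\rho$ is the radius of $B''$, then
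\begin{equation}\label{eq:paraboloid}
 |w|^2<2\rho\re(1-z)\qquad\text{on }\Omega.
\end{equation}

We define a holomorphic map $\gamma:\DD\to\Omega$, a linear form $u$, a vector $v$, an exponent $\alpha$ and entire functions $\psi_l$, for $l\geq1$, as follows.
\[
\begin{array}{c|c|c}
 &\text{Case I}&\text{Case II}\\ \hline
 \gamma(\zeta)&(\zeta,\zeta,0,\dots,0)&(\zeta,0,\dots,0)\\
 u&z-w&w\\
 v&(1,0,\dots,0)&(0,1,0,\dots,0)\\
 \alpha&1&1/2\\
 \psi_l&\lambda_l^{-1/2}\,\dfrac{z^{\lambda_l}-w^{\lambda_l}}{z-w}&\lambda_l^{1/4}e^{-\lambda_l(1-z)}
\end{array}
\]
In both cases $u\circ\gamma=0$, $u(v)=1$, and
\begin{equation}\label{eq:transversal}
 \gamma(\zeta)+tv\in\Omega\qquad\text{whenever }|t|<(1-|\zeta|)^\alpha.
\end{equation}

\begin{lemma}\label{lem:psi}
The functions $\psi_l$ have the following properties.
\begin{itemize}
\item[(i)] The series $\sum_l|\psi_l|$ converges locally uniformly on $\Omega$, and $|u|^{1/2}\sum_l|\psi_l|$ is bounded on $\Omega$.
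\item[(ii)] If $\zeta=r_ke^{i\theta}$ with $\theta^2\leq\lambda_k^{-1}$, then for all $l$,
\[
 \lambda_k^{-\alpha/2}|\psi_k(\gamma(\zeta))|\geq\tfrac15,\qquad
 \lambda_k^{-\alpha/2}|\psi_l(\gamma(\zeta))|\leq2\cdot2^{-8|l-k|}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $t>0$, put $\omega(t)=\min(t,t^{-1})^{1/4}$. Summing two geometric series gives $\sum_l\omega(\lambda_lt)\leq3$. We also have $t^{1/4}e^{-t}\leq\omega(t)$ and $t^{1/2}e^{-t}\leq\omega(t)$.

In Case I, $|\psi_l|\leq\lambda_l^{1/2}\max(|z|,|w|)^{\lambda_l-1}$, which gives locally uniform convergence. Where $u\neq0$, we also have $|\psi_l|\leq2\lambda_l^{-1/2}|u|^{-1}$. The two bounds together give $|u|^{1/2}|\psi_l|\leq2\omega(\lambda_l|u|)$. In Case II, $s=\re(1-z)$ is positive on $\Omega$, which again gives locally uniform convergence. By \eqref{eq:paraboloid},
\[
 |u|^{1/2}|\psi_l|\leq(2\rho)^{1/4}(\lambda_ls)^{1/4}e^{-\lambda_ls}\leq(2\rho)^{1/4}\omega(\lambda_ls).
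\]
This proves (i).

For (ii), put $t=\lambda_l/\lambda_k$, so that $\omega(t)=2^{-8|l-k|}$. In Case I, the quantity to be estimated is $t^{1/2}r_k^{\lambda_l-1}$. It is at most $2t^{1/2}e^{-t}$, and for $l=k$ it is at least $e^{-1}$. In Case II, the quantity is $t^{1/4}e^{-\lambda_ls}$, where $s=1-r_k\cos\theta$ satisfies
\[
 \lambda_k^{-1}\leq s\leq\lambda_k^{-1}+\tfrac12\theta^2\leq\tfrac32\lambda_k^{-1}.
\]
It is at most $t^{1/4}e^{-t}$, and for $l=k$ it is at least $e^{-3/2}>1/5$.
\end{proof}

\noindent Put $\varepsilon_l=1/\log(l+2)$, and define holomorphic functions on $\Omega$ by
\[
 a=\sum_{l\geq1}\varepsilon_l\psi_l,\qquad b=\sum_{l\geq1}(-1)^l\varepsilon_l\psi_l,
\]
and
\begin{equation}\label{eq:fgh}
 f=ua^2,\qquad g=uab,\qquad h=ub^2.
\end{equation}
Then $g^2=fh$. By Lemma \ref{lem:psi}(i), and since $\varepsilon_l\to0$, the series for $|u|^{1/2}a$ and $|u|^{1/2}b$ are bounded and converge uniformly on $\Omega$. So $f,g,h$ are uniform limits on $\Omega$ of entire functions, and they belong to $P(\Omega)$.

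\begin{lemma}\label{lem:ab}
If $\zeta=r_ke^{i\theta}$ with $\theta^2\leq\lambda_k^{-1}$, then at the point $\gamma(\zeta)$,
\[
 \lambda_k^{-\alpha/2}|a|\geq\frac{\varepsilon_k}{6},\qquad
 \left|\frac ba-(-1)^k\right|\leq\frac25.
\]
\end{lemma}

\begin{proof}
We have $\varepsilon_l\leq2^{|l-k|}\varepsilon_k$. So by Lemma \ref{lem:psi}(ii),
\[
 \lambda_k^{-\alpha/2}\sum_{l\neq k}\varepsilon_l|\psi_l|\leq4\varepsilon_k\sum_{j\geq1}2^{-7j}<\frac{\varepsilon_k}{30}
\]
at this point, while the term with $l=k$ is at least $\varepsilon_k/5$. This gives the first inequality. It also gives $\lambda_k^{-\alpha/2}|b-(-1)^ka|\leq\varepsilon_k/15$, and the second inequality follows on dividing.
\end{proof}

\begin{theorem}\label{thm:several}
Let $\Omega$ be as in Case I or Case II, and let $R$ be any subring of $H^\infty(\Omega)$ containing the three functions \eqref{eq:fgh}. Then $\fd_R\bigl(R/(f,g)\bigr)=\infty$.
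\end{theorem}

\begin{proof}
For $\varphi\in R$, let $\chi(\varphi)\in\mathbb F$ be the class of $\varphi\circ\gamma\circ\zeta_0$. By Proposition \ref{prop:limit}, it is also the class of $\varphi\circ\gamma\circ\zeta_1$. The map $\chi$ is a ring homomorphism. Its kernel $\pp$ is a prime ideal, and it contains $f,g,h$ because $u\circ\gamma=0$.

Let $\partial_v$ denote the derivative in the direction $v$. For $j=0,1$, consider the function on $X$ given by
\[
 (k,\theta)\longmapsto\lambda_{k+j}^{-\alpha}\,(\partial_v\varphi)\bigl(\gamma(\zeta_j(k,\theta))\bigr).
\]
By \eqref{eq:transversal} and Cauchy's inequality, it is bounded by $\|\varphi\|_\infty$. Let $D_j(\varphi)$ be its class in $\mathbb F$. The product rule, together with the two descriptions of $\chi$, gives
\begin{equation}\label{eq:leibniz}
 D_j(\varphi\varphi')=\chi(\varphi)D_j(\varphi')+\chi(\varphi')D_j(\varphi)\qquad(j=0,1).
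\end{equation}
In particular, both additive maps $D_0$ and $D_1$ vanish on $\pp^2$.

Where $u=0$, we have $\partial_vf=a^2$ and $\partial_vg=ab$. Let $A_j$ and $c_j$ be the values of $\lambda_{k+j}^{-\alpha}a^2$ and $b/a$ at $\gamma(\zeta_j(k,\theta))$. Then
\[
 \delta=D_0(f)D_1(g)-D_1(f)D_0(g)
\]
is the class of $A_0A_1(c_1-c_0)$. By \eqref{eq:angle}, Lemma \ref{lem:ab} applies at both points. It gives $|c_1-c_0|\geq2-\frac45>1$, and hence
\[
 |A_0A_1(c_1-c_0)|\geq(\varepsilon_{2N}/6)^4\qquad\text{on }X_N.
\]
This exceeds $(\log N)^{-5}$ for all large $N$. Therefore $\delta\neq0$ in $\mathbb F$.

Suppose that $xf+yg\in\pp^2$ with $x,y\in R$. By \eqref{eq:leibniz},
\[
 \chi(x)D_j(f)+\chi(y)D_j(g)=0\qquad(j=0,1).
\]
Since $\delta\neq0$, this forces $x,y\in\pp$. So $f,g$ are independent at $\pp$, and Corollary \ref{cor:lower}(ii) applies.
\end{proof}

\section{The Wiener algebra}

\noindent It remains to consider $\mathcal W_n$. We use two ideas from the theory of spectral synthesis. One is Malliavin's \cite{Malliavin}: if $e^{isf}$ decays rapidly in the dual norm, then the level sets of $f$ carry derivatives of measures. The other is Varopoulos's realization of a tensor algebra as a quotient of a group algebra \cite{Varopoulos}. We prove the forms of these that we need.

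Fix $m\geq1$. Let $Y$ be the compact group of all families of signs $x=(x_{j\nu})$, with $1\leq j\leq m$ and $\nu\geq1$, and let $\mu$ be the Haar probability measure on $Y\times Y$. Let $V$ be the Banach algebra of functions on $Y\times Y$ of the form
\[
 \varphi(x,y)=\sum_ku_k(x)v_k(y),\qquad u_k,v_k\in C(Y),\quad\sum_k\|u_k\|_\infty\|v_k\|_\infty<\infty,
\]
normed by the infimum of the last sum. It is closed under complex conjugation.

\begin{proposition}\label{prop:tensor}
There are $m$ elements of $V$ which are independent at some prime.
\end{proposition}

\begin{proof}
Put $f_j(x,y)=\sum_\nu\nu^{-2}x_{j\nu}y_{j\nu}\in V$, and let $\mathbf f=(f_1,\dots,f_m)$. For $s\in\RR^m$ we have $e^{is\cdot\mathbf f(x,y)}=k_s(xy)$, where
\[
 k_s(x)=\prod_{j,\nu}\bigl(\cos(s_j/\nu^2)+ix_{j\nu}\sin(s_j/\nu^2)\bigr).
\]
Each Fourier coefficient of $k_s$ is a product with one cosine or sine for each pair $(j,\nu)$. When $\pi/6\leq|s_j|/\nu^2\leq\pi/3$, both have modulus at most $\sqrt3/2$, and this happens for at least $|s_j|^{1/2}/3-1$ values of $\nu$. So convolution by $k_s$ has norm at most $Ce^{-c|s|^{1/2}}$ on $L^2(Y)$, for some constants $C,c>0$. It follows that
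\[
 \left|\int\varphi\,e^{is\cdot\mathbf f}\,d\mu\right|\leq Ce^{-c|s|^{1/2}}\|\varphi\|_V\qquad(\varphi\in V).
\]
By Fourier inversion, the image of the measure $\varphi\mu$ under $\mathbf f$ has a smooth density $\Phi_\varphi$ on $\RR^m$. It depends linearly on $\varphi$, it is nonnegative when $\varphi$ is, and $\Phi_{f_j\varphi}(t)=t_j\Phi_\varphi(t)$. Positivity gives the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
 |\Phi_{\varphi\psi}|^2\leq\Phi_{|\varphi|^2}\Phi_{|\psi|^2}.
\end{equation}

Choose $\tau\in\RR^m$ with $\Phi_1(\tau)>0$, and put
\[
 I=\{\varphi\in V:\Phi_{|\varphi|^2}(\tau)=0\}.
\]
By positivity $I$ is a proper ideal, and it contains $h_j=f_j-\tau_j$ for each $j$. It is radical: if $\varphi^2\in I$, then $\varphi\in I$ by \eqref{eq:CS} applied to $|\varphi|^2$ and $1$.

For $\varphi\in I$, the smooth nonnegative function $\Phi_{|\varphi|^2}$ vanishes at $\tau$, so it is $O(|t-\tau|^2)$. By \eqref{eq:CS}, we have $\Phi_\psi(t)=O(|t-\tau|^2)$ for every $\psi\in I^2$. Now suppose that $\sum_ja_jh_j\in I^2$, with $a_j\in V$. Multiplying by $\bar a_k$, we find that
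\[
 \sum_j(t_j-\tau_j)\,\Phi_{a_j\bar a_k}(t)=O(|t-\tau|^2).
\]
Differentiating in $t_k$ at $\tau$ gives $\Phi_{|a_k|^2}(\tau)=0$, that is, $a_k\in I$.

Thus $h_1,\dots,h_m$ define an injection $(V/I)^m\to I/I^2$. Let $\mathfrak q$ be a prime minimal over $I$. Since $I$ is radical, $IV_{\mathfrak q}=\mathfrak qV_{\mathfrak q}$. Localizing the injection shows that $h_1,\dots,h_m$ are independent at $\mathfrak q$.
\end{proof}

\begin{lemma}\label{lem:onto}
There is a surjective ring homomorphism $\mathcal W_1\to V$.
\end{lemma}

\begin{proof}
We begin with Kaufman's category argument for Kronecker sets \cite{Kaufman}. Let $\mathcal C$ be the separable Banach space of real continuous functions on $Y\sqcup Y$. For $\vartheta\in\mathcal C$ and $\varepsilon>0$, consider the open set of $\beta\in\mathcal C$ such that $\|e^{ik\beta}-e^{i\vartheta}\|_\infty<\varepsilon$ for some integer $k\geq1$. It is dense. Indeed, if $\beta_0$ is locally constant with values in $2\pi\mathbb Q$, then the set contains $\beta_0+\vartheta/k$ for all sufficiently divisible $k$. By Baire's theorem, there is $\beta\in\mathcal C$ such that every $e^{i\vartheta}$ is a uniform limit of positive powers of $e^{i\beta}$.

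Let $\beta',\beta''$ be the restrictions of $\beta$ to the two copies of $Y$, and put $\xi(x,y)=e^{i\beta'(x)}e^{i\beta''(y)}$. Since $\|\xi^k\|_V\leq1$, the substitution $z\mapsto\xi$ is a bounded homomorphism $\mathcal W_1\to V$. The closure of the image of the unit ball is absolutely convex, and it contains $u(x)v(y)$ for all locally constant $u,v$ of modulus $1$. A locally constant function of modulus at most $1$ is the mean of two such functions, and locally constant functions are dense in $C(Y)$. So this closure contains the unit ball of $V$. Surjectivity follows by successive approximation, as in the open mapping theorem.
\end{proof}

\begin{theorem}\label{thm:wiener}
$\wdim\mathcal W_n=\infty$ for every $n\geq1$.
\end{theorem}

\begin{proof}
Setting $z_2=\dots=z_n=0$ and applying Lemma \ref{lem:onto}, we obtain a surjection $\mathcal W_n\to V$. Any lifts of the elements in Proposition \ref{prop:tensor} are independent at the preimage of the prime given there. So $\wdim\mathcal W_n\geq m$ by Corollary \ref{cor:lower}(i), and $m$ was arbitrary.
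\end{proof}

\noindent\textbf{Note:} The negative powers of $\xi$ also have norm at most $1$. The same proof therefore applies to the algebra $\ell^1(\mathbb Z)$ of absolutely convergent Fourier series.\\

\noindent We can now assemble the three cases.\\

\noindent\emph{Proof of Theorem \ref{main}.} Theorem \ref{thm:disc} gives $iii\implies ii$, and $ii\implies i$ is trivial. The last assertion of the theorem follows from Theorem \ref{thm:several}, because the functions \eqref{eq:fgh} lie in $P(\Omega)$.

Finally, suppose that $iii$ fails. If $R=\mathcal W_n$, then $\wdim R=\infty$ by Theorem \ref{thm:wiener}. Otherwise $n\geq2$ and $R$ is $A(\Omega)$ or $H^\infty(\Omega)$, so $\wdim R=\infty$ by the last assertion. Hence $i\implies iii$.\qed

\end{document}
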